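\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Dc}{\mathcal D}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\mf}{\mathfrak m}
\newcommand{\Rb}{\mathbf R}
\newcommand{\dop}{\mathrm d}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Euler's identity and the differential operators\\
that preserve a function subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}
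\maketitle

\begin{abstract}
  Let $V$ be a separated finite-dimensional space of sections of a
  vector bundle on a regular affine variety in characteristic $0$.
  B\"ogvad and K\"allstr\"om proved that every endomorphism of $V$ is
  induced by a global differential operator, of order at most the
  injectivity order of $V$. We derive this theorem, together with the
  finiteness of that order, from Euler's identity and the fact that a
  non-zero finitely generated module has a simple quotient. The proof
  uses neither local coordinates, nor the local freeness of higher
  principal parts, nor cohomology.
\end{abstract}

\section{Introduction}
Let $V$ be a finite-dimensional space of functions and $\Dc^V$ the ring
of differential operators that map $V$ into itself. The study of
quasi-exactly solvable quantum models leads to the question of which
endomorphisms of $V$ come from $\Dc^V$. For analytic functions on a
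domain in $\Rb^m$, Kamran, Milson and Olver showed that all of them do,
provided that some Wronskian matrix of $V$ has rank $\dim V$ at every
point \cite[Th.~4.8]{KMO}.

B\"ogvad and K\"allstr\"om \cite{BK} treated a space $V$ of sections of
a locally free module $M$ on a regular affine variety $X$. They call
$V$ \emph{separated} if at each point the Taylor map of some order is
injective on $V$, and denote by $n_{inj}$ the least order that works at
all points. Their main result on the action of $\Dc^V$
\cite[Th.~3.3.3, with Th.~2.2.11]{BK} says that for separated $V$ the
number $n_{inj}$ is finite, and that
\begin{displaymath}
  \Gamma(X,\Dc^{n,V}(M))\longrightarrow \End_k(V)
\end{displaymath}
is surjective for $n\geq n_{inj}$, where the superscript $n$ bounds the
order. Our purpose is to give a simpler proof, with the same hypotheses
and the same bound.

Since $X$ need not have global coordinates, the Wronskian matrix is
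replaced in \cite{BK} by a map to the sheaf of principal parts
$\Pc^n_{X/k}(M)$. The proof rests on the local freeness of all these
sheaves \cite[16.12.2]{EGA}. It continues with a criterion for a map of
bundles to split, the semi-continuity of the injectivity order, the
$\mathrm{Ext}$-sequence of the Taylor map, and Serre's vanishing
theorem. The later steps can be condensed into a statement about
projective modules, but the argument still depends on the structure
theorem for $\Pc^n_{X/k}$. Another route is the density theorem
(cf.\ \cite[Rem.~3.2.3]{BK}). There one must first prove that $M$ is
simple over the differential operators and find its commutant, and one
does not obtain the order $n_{inj}$.

Our observation is that a Wronskian matrix does not need coordinates.
It is enough to have functions $t_i$ and vector fields $\partial_i$ with
$df=\sum\partial_i(f)\,dt_i$, and these exist globally on $X$. The
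$\partial_i$ may be linearly dependent and need not commute.
Nevertheless $\sum(t_i-t_i(x))\partial_i$ satisfies Euler's identity to
leading order at every point $x$, and so the iterated derivatives
detect the order of vanishing (Lemma~\ref{euler}). The hypothesis on
$V$ then says that the rows of the Wronskian matrix span the whole
space at each point. Hence the unit vectors are linear combinations of
the rows with regular coefficients, and these combinations give the
required operators (Theorem~\ref{main}).

The proof occupies Sections 2.2, 2.3 and 3.1. The remaining sections are
not needed for it. They recover the local results of \cite{BK} and the
criterion for separatedness on a regular variety, and show that
separatedness is also necessary.

The ingredients have a history. Wronskian matrices, and operators dual
to a basis of $V$, are taken from \cite{KMO}, where the Euler operator
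of affine space is used for spaces of polynomials
\cite[Ex.~4.9]{KMO}. That derivatives detect the powers of a maximal
ideal is the classical starting point of the Zariski--Nagata theorem;
see \cite[Sec.~2.1]{DDGHN} for the usual proof in coordinates. The
passage from points to $X$ is a form of Nakayama's lemma, which also
underlies the splitting criterion used in \cite{BK}. The argument with
a shortest linear relation in Section 3.3 is standard in differential
algebra (cf.\ \cite[Ch.~II]{Kolchin}). What we contribute is the
coordinate-free combination of these ideas.

\medskip
{\it Notations and assumptions}: The field $k$ has characteristic $0$
and need not be algebraically closed. Unmarked tensor products are over
$k$. Varieties are irreducible and of finite type over $k$. Points need
not be closed, and $k_x$ is the residue field at $x$. We fix a locally
free module $M$ of finite rank and a $k$-subspace
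$V\subset\Gamma(X,M)$ with basis $v_1,\dots,v_r$, $r\geq1$. Regularity
enters the proof of the theorem only through the Jacobian criterion: on
a regular variety over $k$ the sheaf $\Omega_{X/k}$ is locally free
\cite[17.15.2, 17.2.3]{EGA}.

\section{Taylor maps and Wronskian matrices}
In this section $X=\Spec A$ is a regular affine variety, and $M$ is
identified with a finitely generated projective $A$-module.

\subsection{Generalities}
We recall the definitions. Let $I$ be the kernel of the multiplication
$A\otimes A\to A$, and put
$\Pc^n(M)=(A\otimes M)/I^{n+1}(A\otimes M)$, with $A$ acting on the left
factor. A $k$-linear map $P$ from $M$ to an $A$-module is a
differential operator of order $\leq n$ if $a\otimes m\mapsto aP(m)$
factors through $\Pc^n(M)$. Thus $A$-linear maps have order $0$ and
derivations have order $\leq1$. The order of a composition is at most
the sum of the orders. We write $\Dc^n(M)$ for the sheaf of operators
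$M\to M$ of order $\leq n$, and $\Dc^{n,V}(M)$ and $\Ann^nV$ for the
subsheaves of operators that preserve $V$ and annihilate $V$,
respectively. The index $n$ is dropped for the union over all $n$.

Let $x\in X$ and $K=k_x$. Put $A_K=K\otimes A$ and $M_K=K\otimes M$, and
extend $k$-linear maps $K$-linearly without changing their names. Let
$\mf$ be the kernel of the evaluation $A_K\to K$, $f\mapsto f(x)$. It is
generated by the elements $a-a(x)$, $a\in A$, which are the images of
the generators $1\otimes a-a\otimes1$ of $I$. Hence
$K\otimes_A\Pc^n(M)=M_K/\mf^{n+1}M_K$, and the fibre at $x$ of the
\emph{Taylor map} $A\otimes V\to\Pc^n(M)$ is
\begin{displaymath}
  \dop^n_V(x):K^r\longrightarrow M_K/\mf^{n+1}M_K,\qquad
  c\longmapsto \sum_jc_j\otimes v_j .
\end{displaymath}
The kernels of these maps decrease as $n$ grows.

\begin{defn}[{\cite[Defs.~2.2.6, 2.2.9]{BK}}]
  Let $n_{inj}(x)$ be the least $n\geq0$ for which $\dop^n_V(x)$ is
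  injective, or $\infty$ if there is none, and put
  $n_{inj}=\sup_xn_{inj}(x)$. The space $V$ is \emph{separated at $x$}
  if $n_{inj}(x)<\infty$, and \emph{separated} if this holds for all
  $x$.
\end{defn}

On a variety that is not affine one computes $n_{inj}(x)$ in any affine
neighbourhood of $x$.

\subsection{Euler's identity}
Let $t_1,\dots,t_N$ generate the $k$-algebra $A$. The differentials
$dt_i$ define a surjection $A^N\to\Omega_{A/k}$, which has a section
because $\Omega_{A/k}$ is projective. Composing the section with $d$
gives $k$-derivations $\partial_1,\dots,\partial_N$ of $A$ such that
\begin{equation}\label{frame}
  df=\sum_{i=1}^N\partial_i(f)\,dt_i\qquad(f\in A).
\end{equation}
For a word $w=(i_1,\dots,i_l)$ of length $|w|=l\geq0$, put
$\partial_w=\partial_{i_1}\cdots\partial_{i_l}$.

\begin{lemma}\label{euler}
  Let $x\in X$, $f\in A_K$ and $n\geq0$. Then $f\in\mf^{n+1}$ if and
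  only if $(\partial_wf)(x)=0$ for all words $w$ with $|w|\leq n$.
\end{lemma}

\begin{proof}
  The condition is necessary since $\partial_i\mf^{l+1}\subset\mf^l$.
  For the converse consider the derivation
  \begin{displaymath}
    \theta=\sum_i\bigl(t_i-t_i(x)\bigr)\partial_i
  \end{displaymath}
  of $A_K$. The map $\delta:A_K\to\mf/\mf^2$, $g\mapsto g-g(x)$, is a
  $K$-derivation. By \eqref{frame} we have
  $\delta g=\sum_i\partial_i(g)\,\delta t_i$ for $g\in A$, and hence
  for all $g\in A_K$. In particular $\theta g\equiv g\bmod\mf^2$ when
  $g\in\mf$. Applying the Leibniz rule to products of $n$ elements of
  $\mf$ gives Euler's identity
  \begin{equation}\label{euler-id}
    \theta g\equiv ng\mod\mf^{n+1}\qquad(g\in\mf^n,\ n\geq1).
  \end{equation}
  Now use induction on $n$, the case $n=0$ being the definition of
  $\mf$. Suppose that $n\geq1$ and $f$ satisfies the condition. By
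  induction $f$ and all $\partial_if$ lie in $\mf^n$. Then
  $\theta f\in\mf^{n+1}$, so $nf\in\mf^{n+1}$ by \eqref{euler-id}, and
  $n$ is invertible in $k$.
\end{proof}

\subsection{The kernel of the Taylor map}
Choose a split injection $(\lambda_1,\dots,\lambda_s):M\to A^s$ of
$A$-modules. The \emph{Wronskian matrix} of order $n$ has the rows
\begin{equation}\label{rows}
  \bigl(\partial_w\lambda_b(v_1),\dots,\partial_w\lambda_b(v_r)\bigr)
  \in A^r,\qquad |w|\leq n,\quad 1\leq b\leq s.
\end{equation}
Let $E_n\subset A^r$ be the submodule they generate, and put
$E=\bigcup_nE_n$. We regard $c\in k_x^r$ as the $A$-linear map
$A^r\to k_x$, $e\mapsto\sum_jc_je_j(x)$.

\begin{prop}\label{kernel}
  For every $x\in X$ we have
  \begin{displaymath}
    \Ker\dop^n_V(x)=\Hom_A(A^r/E_n,k_x),\qquad
    \bigcap_n\Ker\dop^n_V(x)=\Hom_A(A^r/E,k_x).
  \end{displaymath}
\end{prop}

\begin{proof}
  Since $M\to A^s$ is split, $u=\sum_jc_j\otimes v_j$ lies in
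  $\mf^{n+1}M_K$ if and only if every $\lambda_b(u)$ lies in
  $\mf^{n+1}$. By Lemma~\ref{euler} this means that $c$ vanishes on the
  rows \eqref{rows}. The second equality follows from the first.
\end{proof}

\section{Differential operators with prescribed action on $V$}

\subsection{The surjectivity of the evaluation map}

\begin{thm}\label{main}
  Let $X/k$ be a regular affine variety, $M$ a locally free
  $\Oc_X$-module of finite rank, and $V\subset\Gamma(X,M)$ a separated
  finite-dimensional subspace. Then $n_{inj}<\infty$, and for
  $n\geq n_{inj}$ every $k$-linear map $\phi:V\to\Gamma(X,M)$ is the
  restriction of a global differential operator of order $\leq n$. In
  particular the sequences
  \begin{gather*}
    0\to\Gamma(X,\Ann^nV)\to\Gamma(X,\Dc^{n,V}(M))\to\End_k(V)\to0
    \qquad(n\geq n_{inj}),\\
    0\to\Gamma(X,\Ann V)\to\Gamma(X,\Dc^{V}(M))\to\End_k(V)\to0
  \end{gather*}
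  are exact, and $\Gamma(X,\Dc^V(M))$ acts irreducibly on $V$.
\end{thm}

\begin{proof}
  A non-zero finitely generated $A$-module has a simple quotient, so it
  maps onto some $k_x$. As $V$ is separated, Proposition~\ref{kernel}
  shows that $A^r/E$ has no such quotient. Thus $E=A^r$. The $r$ unit
  vectors then lie in a single $E_l$, and the proposition gives
  $n_{inj}\leq l$.

  Let $n\geq n_{inj}$. The same reasoning, applied to $A^r/E_n$, gives
  $E_n=A^r$. Write the $i$th unit vector as a combination of the rows
  \eqref{rows}, with coefficients $a_{i,w,b}\in A$. The operators
  \begin{displaymath}
    L_i=\sum_{|w|\leq n}\sum_b a_{i,w,b}\,\partial_w\lambda_b:M\to A
  \end{displaymath}
  have order $\leq n$ and satisfy $L_i(v_j)=\delta_{ij}$. Therefore
  \begin{equation}\label{formula}
    P_\phi(m)=\sum_{i=1}^rL_i(m)\,\phi(v_i)
  \end{equation}
  is an operator $M\to M$ of order $\leq n$ that restricts to $\phi$.
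  Taking $\phi\in\End_k(V)$ gives the surjectivity in both sequences,
  and the kernels are the annihilators by definition.
\end{proof}

\begin{example}
  On the sphere $t_1^2+t_2^2+t_3^2=1$ the derivations given by
  $\partial_i(t_j)=\delta_{ij}-t_it_j$ satisfy \eqref{frame}, because
  $\sum t_i\,dt_i=0$. They do not commute, and $\sum t_i\partial_i=0$.
  For $M=A$ and $V=\langle t_1,t_2,t_3\rangle$ we may take
  $L_i=\partial_i+t_i$. The operators $t_j(\partial_i+t_i)$ then induce
  the matrix units of $\End_k(V)$.
\end{example}

\subsection{The local statements}
The next corollary contains Theorems 3.2.1 and 3.2.4 of \cite{BK}. Let
$W^n:\Dc^n(M)\to V^*\otimes M$ be the map of sheaves given by
restricting operators to $V$.

\begin{cor}\label{local}
  Let $X/k$ be a regular variety, not necessarily affine.
  \begin{enumerate}
  \item The map of stalks $W^n_x$ is surjective if and only if
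    $n\geq n_{inj}(x)$. The points where this holds form an open set.
  \item If $V$ is separated, then $n_{inj}<\infty$, and for
    $n\geq n_{inj}$ the sequence
    \begin{displaymath}
      0\to\Ann^nV\to\Dc^n(M)\xrightarrow{W^n}V^*\otimes M\to0
    \end{displaymath}
    is exact and splits over every affine open subset.
  \end{enumerate}
\end{cor}

\begin{proof}
  Since $X$ is integral, $V$ injects into the sections of $M$ over each
  non-empty affine open subset $\Spec A$.

  (1): By Proposition~\ref{kernel} and Nakayama's lemma,
  $n\geq n_{inj}(x)$ if and only if $(A^r/E_n)_x=0$. This is an open
  condition. When it holds, the $L_i$ exist with coefficients in
  $\Oc_x$, and \eqref{formula} shows that $W^n_x$ is surjective.
  Conversely, suppose that $W^n_x$ is surjective. Choose $m\in M_x$
  with $m(x)\neq0$, and operators $P_i$ of order $\leq n$ with
  $P_iv_j=\delta_{ij}m$. Since $P_i$ factors through $\Pc^n(M)_x$, every
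  $c\in\Ker\dop^n_V(x)$ satisfies
  \begin{equation}\label{converse}
    0=\sum_jc_j\,(P_iv_j)(x)=c_i\,m(x)
  \end{equation}
  for all $i$. Hence $c=0$.

  (2): Apply Theorem~\ref{main} to the affine open subsets, finitely
  many of which cover $X$. The $A$-linear map $\phi\mapsto P_\phi$ is a
  splitting.
\end{proof}

\begin{remark}
  If $V$ generates $M$, one can take $m\in V$ in \eqref{converse} at
  every point. In that case $n_{inj}$ is the least $n$ for which the
  first sequence of Theorem~\ref{main} is exact.
\end{remark}

\begin{remark}
  The finiteness of $n_{inj}$ for separated $V$ on a singular scheme
  $X$ of finite type (cf.\ \cite[Th.~2.2.11]{BK}) also has a short
  proof. Let $Z\subset X$ be an integral closed subscheme with generic
  point $\xi$, and put $n=n_{inj}(\xi)$. The restriction of
  $\Pc^n_{X/k}(M)$ to $Z$ is free on a dense open subset of $Z$. There
  the Taylor map is a matrix with an $r\times r$ minor that is non-zero
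  at $\xi$. So $n_{inj}(x)\leq n$ on a dense open subset of $Z$, and
  noetherian induction gives a bound on all of $X$.
\end{remark}

\subsection{Separated subspaces}
The module $E$ also tells us when the hypothesis of the theorem holds.
The equivalence of (1)--(3) below is the regular case of
\cite[Cor.~2.2.7(3)]{BK}. We use Krull's intersection theorem: if $\mf$
is an ideal in a noetherian ring and $f\in\bigcap_n\mf^n$, then
$(1+u)f=0$ for some $u\in\mf$ \cite[Th.~8.9]{Mat}.

\begin{prop}\label{separated}
  Let $X=\Spec A$ be a regular affine variety with function field $F$,
  and let $k'$ be the algebraic closure of $k$ in $F$. These four
  conditions are equivalent:
  \begin{enumerate}
  \item $V$ is separated;
  \item $V$ is separated at some point;
  \item $v_1,\dots,v_r$ are linearly independent over $k'$ in
    $F\otimes_AM$;
  \item the map $\Gamma(X,\Dc^V(M))\to\End_k(V)$ is surjective.
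  \end{enumerate}
  They hold for every $V$ if $X$ is geometrically integral or has a
  rational point.
\end{prop}

\begin{proof}
  (1)$\Leftrightarrow$(2): By Proposition~\ref{kernel} and Nakayama's
  lemma, the points where $V$ is not separated are the zeros of the
  ideal $J=\Ann_A(A^r/E)$. The module $E$ is stable under the
  $\partial_i$, acting on each entry, and hence so is $J$. Suppose that
  $J$ has a zero $x$, and let $f\in J$. Lemma~\ref{euler} gives
  $f\in\bigcap_n\mf^n$, so $(1+u)f=0$ in $A_K$ for some $u\in\mf$. Since
  $A_K$ is free over the domain $A$ and $1+u\neq0$, we get $f=0$. Thus
  $J=0$, and $V$ is separated nowhere.

  (1)$\Leftrightarrow$(3): By the previous step and
  Proposition~\ref{kernel} at the generic point, (1) means that
  \begin{displaymath}
    S=\Bigl\{c\in F^r\ \Big\vert\ \sum_jc_je_j=0
    \text{ for all }e\in E\Bigr\}
  \end{displaymath}
  is zero. The $\partial_i$ and \eqref{frame} extend to $F$. Their
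  common kernel is $\{f\in F\mid df=0\}$, which in characteristic $0$
  is $k'$. If $\sum c_jv_j=0$ with $c_j\in k'$, applying
  $\partial_w\lambda_b$ shows that $c\in S$. Conversely, suppose
  $S\neq0$. Take a non-zero $c\in S$ with the fewest non-zero entries,
  scaled so that one entry is $1$. As $E$ is stable under $\partial_i$,
  so is $S$, and $\partial_ic$ has fewer non-zero entries than $c$.
  Hence $\partial_ic=0$ for all $i$, so all $c_j$ lie in $k'$. The rows
  \eqref{rows} with $|w|=0$ give $\sum c_jv_j=0$.

  (1)$\Rightarrow$(4) is Theorem~\ref{main}. For (4)$\Rightarrow$(2),
  choose operators with $P_iv_j=\delta_{ij}v_1$, let $n$ bound their
  orders, and apply \eqref{converse} at the generic point with $m=v_1$.

  Finally, if $X$ is geometrically integral, then $k'=k$ and (3) holds.
  At a rational point $A_K=A$ is a domain, so $\bigcap_n\mf^nM=0$ by
  Krull's theorem and the inclusion $M\subset A^s$, and (2) holds.
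\end{proof}

\begin{remark}
  The application to real quasi-projective varieties in \cite{BK}
  follows. Let $X/\Rb$ be regular with $X(\Rb)\neq\emptyset$, and write
  $X=Y\setminus Z$, where $Y$ is projective and $Z$ is cut out by real
  forms $g_i$ of one positive degree. The open subset $U$ of $Y$ where
  $\sum g_i^2\neq0$ is affine, and $X(\Rb)\subset U\subset X$. By
  Proposition~\ref{separated}, every endomorphism of $V$ is induced by
  a differential operator on $U$, and so by one that is regular at all
  real points.
\end{remark}

\end{document}
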